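\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal root discrepancy in finite free probability]{Optimal root discrepancy for Appell polynomials, repeated differentiation, and finite free convolutions}
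\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell, and later Campbell and Jalowy, proved that the root distributions of suitably normalized real rooted Appell polynomials converge to freely infinitely divisible laws. We replace these limit theorems by an inequality which holds in every degree. For every Laguerre--P\'olya function $f$ with $f(0)=1$, the root distribution of $f(D)x^d$ is within Kolmogorov distance $\cc/d$ of the law with $R$-transform $-f'(ds)/f(ds)$. Here $\pi\cc=2.4048\ldots$ is the first zero of the Bessel function $J_0$, and this constant is optimal.

The same bound, with the same optimal constant, compares any derivative of any real rooted polynomial with a fractional free convolution power, and compares the finite free additive and multiplicative convolutions with the free ones. As consequences we obtain necessary and sufficient conditions for the convergence of Appell root distributions, and the domain of attraction of every freely infinitely divisible law under repeated differentiation. We also prove an $O(1/d)$ bound for finite free sums which is uniform in the number of summands.

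The proof is an extremal argument for the phase of a rank two permanent, which reduces the problem to the zeros of Jacobi polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The semicircle law for the roots of Hermite polynomials belongs to a large family of limit theorems. Let $f$ be in the Laguerre--P\'olya class with $f(0)=1$, and let $D$ denote differentiation. Campbell \cite[Theorem 2.1]{Campbell} proved that the root distributions of the normalized Appell polynomials
\begin{equation}\label{eq:Ahat}
\hat A_d(x)=f(D/d)^d\,x^d
\end{equation}
converge weakly to the freely infinitely divisible ($\boxplus$-ID) law $\mu_f$ with $R$-transform $-f'/f$. The Hermite case is $f(z)=e^{-z^2/2}$. We determine how far the roots can be from this prediction in a fixed degree. The answer is that the free law counts the roots on every half-line with an error of at most
\[
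\cc:=\frac{j_0}{\pi}=0.7654\ldots,
\]
where $j_\nu$ denotes the first positive zero of the Bessel function $J_\nu$. More precisely:
\begin{enumerate}
\item Theorem \ref{thm:appell} gives this bound for all real rooted Appell polynomials, and for $f(D)p$ with $p$ any real rooted polynomial. The constant is optimal already for \eqref{eq:Ahat} with $f(z)=1-z$.
\item Theorem \ref{thm:derivative} gives it for every derivative of every real rooted polynomial. Corollary \ref{cor:domain} deduces the domains of attraction of all $\boxplus$-ID laws under repeated differentiation.
\item Theorem \ref{thm:conv} gives it for the finite free additive and multiplicative convolutions. Theorem \ref{thm:many} shows that the errors do not accumulate when many polynomials are convolved additively.
\end{enumerate}
No bounds, moment conditions or limiting distributions are imposed on the roots in these inequalities.

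The rest of this section reviews earlier work and the facts we need. The results are stated in Section \ref{sec:main}. Section \ref{sec:further} discusses the method and what remains open, and Section \ref{sec:proofs} contains the proofs.

\subsection{Repeated differentiation and its free limits}
Steinerberger \cite{Steinerberger} observed that differentiating a real rooted polynomial from degree $d$ down to degree $\ell$ should act on its root distribution as the free convolution power of order $d/\ell$, up to a dilation. For $\ell/d\to t\in(0,1)$ this was proved in \cite{HK,AGP} and extended in \cite{AFPU,JKM}. For fixed $\ell$ the limits are polynomials. They are Hermite polynomials under moment conditions \cite{HS}, and \cite[Theorem 2.3]{Campbell} describes the domains of attraction of general Appell sequences. Random roots with heavy tails are treated in \cite{ACF}. For the range $1\ll\ell\ll d$, it is remarked in \cite{Campbell} that cumulants should suffice when the roots are uniformly bounded.

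The closest work to ours is that of Campbell and Jalowy \cite{CJ}. By a saddle point analysis they obtain every $\boxplus$-ID law as a weak limit of root distributions of $f_d(D)x^d$, treat $f_d(D)p_d$, and obtain the stable limits conjectured in \cite{Campbell}. They expect their sufficient condition on $(f_d)$ to be necessary, and Corollary \ref{cor:appell} confirms this in the Laguerre--P\'olya class. They also allow zeros in a strip and find the local root spacing, which we do not consider.

The convergence of finite free convolutions to free convolutions goes back to \cite{Marcus,AP,AGP}. Fujie \cite{Fujie} strengthened it to convergence in Kolmogorov distance. Arizmendi and Fujie \cite{AF} obtained an $O(1/d)$ comparison of the finite and free $R$-transforms, at real arguments corresponding to points outside the support. In fixed degree, the largest root of a finite free convolution is at most the right endpoint of the support of the free convolution \cite{MSS,KSY}. We know of no earlier bound on the root counting function which is uniform over all real rooted polynomials and gives a rate of convergence.

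\subsection{Notation}
The open upper half-plane is $\C^+$. For a polynomial $p$ of degree $d$ with roots $x_1,\dots,x_d$ we put $\mu_p=\frac1d\sum_i\delta_{x_i}$, and we write
\[
p_{[\ell]}=\frac{\ell!}{d!}D^{d-\ell}p
\]
for its normalized derivative of degree $\ell$. The Kolmogorov distance is
\[
\Delta(\mu,\nu)=\sup_{x\in\R}\big|\mu((-\infty,x])-\nu((-\infty,x])\big|.
\]
It is lower semicontinuous under weak convergence. We write $\cD_a\mu$ for the dilation of $\mu$ by $a$, and $e_k$ for the elementary symmetric polynomials. Logarithms and arguments of points of $\C^+$ are principal.

\subsection{Facts from (finite) free probability}
For a compactly supported probability measure $\mu$ on $\R$ let $G_\mu(z)=\int(z-x)^{-1}\dd\mu(x)$ and $F_\mu=1/G_\mu$. The $R$-transform is defined near $0$ by $R_\mu(G_\mu(z))=z-F_\mu(z)$, and it is additive under $\boxplus$. We use the following standard results.

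\emph{Subordination} \cite{Biane,BB}. If $F$ is the $F$-transform of $\nu_1\boxplus\dots\boxplus\nu_K$, with all $\nu_i$ compactly supported, then there are analytic $\omega_i:\C^+\to\C^+$ with $\Im\omega_i(z)\ge\Im z$ and $\omega_i(z)=z+O(1)$ at infinity, such that
\begin{equation}\label{eq:sub}
F_{\nu_i}(\omega_i(z))=F(z),\qquad \sum_{i=1}^K\big(F(z)-\omega_i(z)\big)=F(z)-z.
\end{equation}

\emph{Compression} \cite{NS}. For $0<t\le1$ put $[\mu]_t=\cD_t\,\mu^{\boxplus1/t}$, so that $R_{[\mu]_t}(s)=R_\mu(ts)$. In a tracial $W^*$-probability space let $P$ be a projection of trace $t$, let $a=PaP$, and let $b$ have law $\mu$ and be free from $\{a,P\}$. In the corner cut out by $P$, with its normalized trace, $PbP$ has law $[\mu]_t$ and is free from $a$. The min-max principle then gives $\Delta(\mu,[\mu]_t)\le1-t$.

\emph{Infinite divisibility} \cite{BV}. The $\boxplus$-ID laws are the laws $\mu^{\gamma,\Sigma}$ with $R$-transform
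\[
\gamma+\int_\R\frac{s+t}{1-ts}\dd\Sigma(t),
\]
where $\gamma\in\R$ and $\Sigma$ is a finite positive measure. They form a weakly closed set, and $\mu^{\gamma_n,\Sigma_n}\to\mu^{\gamma,\Sigma}$ weakly if and only if $\gamma_n\to\gamma$ and $\Sigma_n\to\Sigma$ weakly \cite{BNT}. For integers $k_n\to\infty$, every weak limit of $\nu_n^{\boxplus k_n}$ is $\boxplus$-ID, and $\nu_n^{\boxplus k_n}\to\mu^{\gamma,\Sigma}$ if and only if
\begin{equation}\label{eq:BP}
k_n\frac{t^2}{1+t^2}\dd\nu_n(t)\to\dd\Sigma(t)\ \text{ weakly},\qquad k_n\int\frac{t}{1+t^2}\dd\nu_n(t)\to\gamma;
\end{equation}
see \cite[Section 3]{BP}.

\emph{Finite free convolutions} \cite{MSS}. For monic $p,q$ of degree $d$ with roots $x_i$ and $y_j$,
\[
(p\boxplus_dq)(z)=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(z-x_i-y_{\sigma(i)}),\qquad
(p\boxtimes_dq)(z)=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(z-x_iy_{\sigma(i)}).
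\]
If all $x_i,y_j$ are real, the first is real rooted, and so is the second when all $y_j\ge0$. If $q=\hat q(D)x^d$ for a power series $\hat q$, then $p\boxplus_dq=\hat q(D)p$.

\subsection{Appell sequences and the Laguerre--P\'olya class}
We write $\LP$ for the Laguerre--P\'olya functions with $f(0)=1$, namely
\begin{equation}\label{eq:f}
f(z)=e^{-cz-\sigma^2z^2/2}\prod_j(1-a_jz)e^{a_jz},\qquad c,\sigma,a_j\in\R,\quad\sum_ja_j^2<\infty.
\end{equation}
The Appell polynomials $A_{d,f}=f(D)x^d$ are monic and real rooted, and $(A_{N,f})_{[d]}=A_{d,f}$ for $N\ge d$. The rescaled Jensen polynomials $(s/N)^NA_{N,f}(N/s)$ converge to $f(s)$ locally uniformly. For these classical facts see \cite[Section 1.4]{Campbell} and its references.

Let $\mu_{f,d}$ be the compactly supported $\boxplus$-ID law with
\[
R_{\mu_{f,d}}(s)=-\frac{f'(ds)}{f(ds)}.
\]
Thus $\mu_f=\mu_{f,1}$. With $t_j=da_j$, logarithmic differentiation of \eqref{eq:f} shows that the parameters of $\mu_{f,d}$ are
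\[
\Sigma_{f,d}=d\sigma^2\delta_0+\frac1d\sum_j\frac{t_j^2}{1+t_j^2}\delta_{t_j},\qquad\gamma_{f,d}=c-\int t\dd\Sigma_{f,d}(t).
\]

\section{Main results}\label{sec:main}

\subsection{Appell polynomials and $\boxplus$-infinite divisibility}

\begin{theorem}\label{thm:appell}
Let $f\in\LP$ and let $p$ be monic and real rooted of degree $d\ge1$. Then
\begin{equation}\label{eq:appell}
\Delta\big(\mu_{f(D)p},\,\mu_p\boxplus\mu_{f,d}\big)\le\frac{\cc}{d}.
\end{equation}
In particular $\Delta(\mu_{A_{d,f}},\mu_{f,d})\le\cc/d$ and $\Delta(\mu_{\hat A_d},\mu_f)\le\cc/d$. For $f(z)=1-z$ we have $d\,\Delta(\mu_{\hat A_d},\mu_f)\to\cc$.
\end{theorem}

\begin{remark}
Since $\cc<1$, a bound $\Delta(\mu_r,\mu)\le\cc/d$ locates every root of the polynomial $r$. If $\lambda_1\le\dots\le\lambda_d$ are the roots, then
\[
\mu((-\infty,\lambda_k])\ge\frac{k-\cc}{d},\qquad\mu((-\infty,\lambda_k))\le\frac{k-1+\cc}{d}.
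\]
So if $\mu$ has no atoms and $\R$ is cut into $d$ intervals of equal $\mu$-mass, each interval contains exactly one root.
\end{remark}

\begin{corollary}\label{cor:appell}
Let $f_d\in\LP$ be any sequence and let $\mu$ be a probability measure. Then $\mu_{A_{d,f_d}}\to\mu$ weakly if and only if $\mu=\mu^{\gamma,\Sigma}$ is $\boxplus$-ID, $\gamma_{f_d,d}\to\gamma$, and $\Sigma_{f_d,d}\to\Sigma$ weakly.
\end{corollary}

The ``if'' direction is due to Campbell and Jalowy \cite{CJ}.

\subsection{Fractional convolution powers and domains of attraction}
Steinerberger's principle holds on all scales, with an error which depends only on the remaining degree.

\begin{theorem}\label{thm:derivative}
For every monic real rooted $p$ of degree $d$ and every $1\le\ell\le d$,
\[
\Delta\Big(\mu_{p_{[\ell]}},\ \cD_{\ell/d}\,\mu_p^{\boxplus d/\ell}\Big)\le\frac{\cc}{\ell}.
\]
The constant $\cc$ is optimal.
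\end{theorem}

The following is the counterpart of \cite[Theorem 2.3]{Campbell} when the remaining degree grows, at any rate which is $o(d)$.

\begin{corollary}\label{cor:domain}
Let $p_d$ be monic of degree $d$ with real roots $x_{1,d},\dots,x_{d,d}$. Let $\ell=\ell_d\to\infty$ with $\ell/d\to0$, and put $t_{i,d}=\ell x_{i,d}/d$. The root distributions of $D^{d-\ell}p_d$ converge weakly to a probability measure $\mu$ if and only if $\mu=\mu^{\gamma,\Sigma}$ is $\boxplus$-ID and
\[
\frac1\ell\sum_{i=1}^d\frac{t_{i,d}^2}{1+t_{i,d}^2}\delta_{t_{i,d}}\to\Sigma\ \text{ weakly},\qquad\frac1\ell\sum_{i=1}^d\frac{t_{i,d}}{1+t_{i,d}^2}\to\gamma.
\]
\end{corollary}

\subsection{Finite free convolutions}
Theorems \ref{thm:appell} and \ref{thm:derivative} are limiting cases of the first inequality below.

\begin{theorem}\label{thm:conv}
Let $p,q$ be monic and real rooted of degree $d$. Then
\[
\Delta\big(\mu_{p\boxplus_dq},\,\mu_p\boxplus\mu_q\big)\le\frac{\cc}{d}.
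\]
If the roots of $q$ are non-negative, then also
\[
\Delta\big(\mu_{p\boxtimes_dq},\,\mu_p\boxtimes\mu_q\big)\le\frac{\cc}{d}.
\]
In neither inequality can $\cc$ be replaced by a smaller absolute constant.
\end{theorem}

Iterating Theorem \ref{thm:conv} gives the bound $(k-1)\cc/d$ for $k$ summands. The dependence on $k$ can be removed.

\begin{theorem}\label{thm:many}
There is an absolute constant $C$ such that, for all $k,d\ge1$ and all monic real rooted $p_1,\dots,p_k$ of degree $d$,
\[
\Delta\big(\mu_{p_1\boxplus_d\cdots\boxplus_dp_k},\ \mu_{p_1}\boxplus\dots\boxplus\mu_{p_k}\big)\le\frac Cd.
\]
\end{theorem}

\begin{remark}
Any Kolmogorov distance estimate for free sums therefore transfers to polynomials at a cost $C/d$. For example, let $\mu_p$ have mean $0$, variance $1$ and moments $m_3,m_4$, and let $\mathsf{sc}$ be the standard semicircle law. Chistyakov and G\"otze \cite{CG} proved that $\Delta(\cD_{1/\sqrt k}\,\mu_p^{\boxplus k},\mathsf{sc})\le C'(|m_3|+\sqrt{m_4})/\sqrt k$ with $C'$ absolute. Hence
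\[
\Delta\big(\cD_{1/\sqrt k}\,\mu_{p^{\boxplus_dk}},\mathsf{sc}\big)\le\frac Cd+C'\,\frac{|m_3|+\sqrt{m_4}}{\sqrt k}.
\]
By Theorem \ref{thm:appell}, $\mathsf{sc}$ may be replaced by the normalized Hermite root distribution after increasing $C$ by $\cc$. In \cite[Section 3.3]{Campbell} Campbell asks for an improvement of the finite free Berry--Esseen theorem of \cite{APBE}, whose constant grows quickly with $d$. The constants above do not depend on $d$, at the price of the term $C/d$.
\end{remark}

\section{Novelties, connections, and further directions}\label{sec:further}

\subsection{The method}
Both finite free convolutions are permanents of matrices of rank two. Kunisky, Spielman and Yu \cite{KSY} use this to prove inequalities between their values at real points. We study the argument of the permanent at complex points. Its free counterpart is the critical value of an explicit function of two variables, and the critical point is the subordination fixed point of \cite{BB}. At real points outside the support, variational formulas of this kind appear in the work of Arizmendi and Johnston \cite{AJ}.

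The main new step is Lemma \ref{lem:extremal}: the difference between the two arguments can be extremal only when each polynomial has two distinct roots. Reducing an inequality to polynomials with few distinct roots is in the spirit of the pinching argument of \cite{MSS}, although the mechanism here is different. The remaining case concerns Jacobi polynomials. Comparing their zeros with Bessel zeros by Sturm's method is classical \cite[Chapter VI]{Szego}, and the work lies in making the comparison sharp and uniform in all parameters.

\subsection{Rectangular Appell polynomials}
Let $M_n=xD^2+(n+1)D$ with $n\ge0$ an integer, and let $g\in\LP$ have Appell polynomials with non-negative roots. Comparing coefficients gives $g(M_n)x^d=A_{d,g}\boxtimes_dA_{d,h}$ with $h(z)=(1-z)^{n+d}$, and $\mu_{h,d}$ is a Marchenko--Pastur law. For measures on $[0,\infty)$ one has $\Delta(\mu\boxtimes\nu,\mu'\boxtimes\nu')\le\Delta(\mu,\mu')+\Delta(\nu,\nu')$ by \cite{BV}. Theorems \ref{thm:appell} and \ref{thm:conv} therefore give
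\[
\Delta\big(\mu_{g(M_n)x^d},\,\mu_{g,d}\boxtimes\mu_{h,d}\big)\le\frac{3\cc}{d}.
\]
For integer $n$ this is a quantitative form of the rectangular Appell limit theorems in \cite{Campbell,CJ}. We do not claim that $3\cc$ is optimal.

\subsection{The constant for many summands}
Theorem \ref{thm:many} has the optimal order in $d$, but our proof does not identify the best constant.

\begin{question}
Does Theorem \ref{thm:many} hold with $C=\cc$?
\end{question}

\section{Proofs}\label{sec:proofs}

Everything is deduced from Theorem \ref{thm:perm}, which is proved in Sections \ref{sec:perm}--\ref{sec:twopoint}.

\subsection{A permanent and its free counterpart}\label{sec:perm}
For a probability measure $\lambda$ with compact support in $\C^+$, and $v\in\C^+$, put
\[
T_\lambda(v)=\Big(\int\frac{\dd\lambda(\xi)}{\xi+v}\Big)^{-1}-v.
\]

\begin{lemma}\label{lem:fixed}
Let $\lambda,\lambda'$ be supported in closed discs $K,K'\subset\C^+$. There is a unique $(v,w)\in(\C^+)^2$ with
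\begin{equation}\label{eq:saddle}
\int\frac{\dd\lambda(\xi)}{\xi+v}=\frac1{v+w}=\int\frac{\dd\lambda'(\eta)}{\eta+w}.
\end{equation}
It satisfies $w\in K$, $v\in K'$ and $|T_\lambda'(v)T_{\lambda'}'(w)|<1$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto1/(\xi+v)$ sends $K$ onto a disc, which is convex. Hence $T_\lambda(\C^+)\subset K$, and likewise $T_{\lambda'}(\C^+)\subset K'$. The equations say that $w=T_\lambda(v)$ and $v=T_{\lambda'}(w)$. The composition $T_{\lambda'}\circ T_\lambda$ maps $\C^+$ into a compact subset of $\C^+$. By the Schwarz--Pick lemma it has a unique fixed point, at which its derivative has modulus less than $1$.
\end{proof}

By the implicit function theorem, $(v,w)$ depends analytically on the positions of atoms of $\lambda,\lambda'$, and on the weight in a convex combination of measures. Define
\[
\cL(\lambda,\lambda')=\int\log(\xi+v)\dd\lambda(\xi)+\int\log(\eta+w)\dd\lambda'(\eta)-\log(v+w).
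\]
By \eqref{eq:saddle} the right side is stationary in $(v,w)$. We may therefore hold $v$ and $w$ fixed when taking a first derivative of $\cL$ in a parameter.

Let $\mu,\nu$ be compactly supported on $\R$, let $z\in\C^+$, and let $\lambda,\lambda'$ be their images under $x\mapsto z/2-x$. By \eqref{eq:sub} and uniqueness, $v=\omega_1-z/2$ and $w=\omega_2-z/2$. The $z$-derivative of $\cL$ is then $1/(v+w)=G_{\mu\boxplus\nu}(z)$, and $\cL=\log z+o(1)$ as $z\to i\infty$. Thus
\begin{equation}\label{eq:potential}
\cL(\lambda,\lambda')=\int\log(z-x)\dd(\mu\boxplus\nu)(x).
\end{equation}

For $\xi,\eta\in(\C^+)^d$ we write $T_\xi$, $T_\eta$ and $\cL(\xi,\eta)$ for the objects attached to their empirical measures, and we set
\[
\Pi(\xi,\eta)=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d(\xi_i+\eta_{\sigma(i)})=\sum_{k=0}^d\binom dk^{-1}e_k(\xi)e_{d-k}(\eta).
\]
This is symmetric and multi-affine in $\xi$, and it is non-zero when all $\xi_i$ are equal. By the Grace--Walsh--Szeg\H{o} theorem it has no zeros on $(\C^+)^{2d}$. On the connected set where $\xi$ or $\eta$ is a constant vector we have $\Pi=e^{d\cL}$. So there is a holomorphic branch of $\log\Pi$ for which the pluriharmonic function
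\[
\Psi(\xi,\eta)=\Im\big(\log\Pi(\xi,\eta)-d\,\cL(\xi,\eta)\big)
\]
vanishes on that set. The ratio $\Pi/e^{d\cL}$, and hence $\Psi$, is unchanged by $(\xi,\eta)\mapsto(a\xi+b,a\eta-b)$ for $a>0$ and $b\in\C$, as long as all entries stay in $\C^+$.

\begin{theorem}\label{thm:perm}
For all $d\ge1$ and $\xi,\eta\in(\C^+)^d$ we have $|\Psi(\xi,\eta)|\le j_0$.
\end{theorem}

\subsection{Reduction to two distinct values}

\begin{lemma}\label{lem:extremal}
Let $K\subset\C^+$ be a closed disc. If the maximum of $|\Psi|$ on $K^{2d}$ is positive, then it is attained at a point where each of $\xi$ and $\eta$ has exactly two distinct entries.
\end{lemma}

\begin{proof}
Let $\Gamma=\partial K$. By the maximum principle in each variable, the maximum is attained at some $(\xi,\eta)\in\Gamma^{2d}$. Neither vector is constant, because $\Psi(\xi,\eta)\neq0$. By symmetry it suffices to rule out that $\xi_1,\xi_2,\xi_3$ are distinct. Suppose they are, and let $(v_0,w_0)$ solve \eqref{eq:saddle}.

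Let $\mathcal H$ be the space of rational functions which are real on the circle $-\Gamma$, and whose only possible poles are simple poles at $-\xi_1,-\xi_2,-\xi_3$. Mapping the circle to the real line shows that $\mathcal H$ has real dimension $4$. If $h\in\mathcal H$ has a double zero at $v_0$, it has another at the reflection of $v_0$ in $-\Gamma$. Since $\deg h\le3$, this forces $h=0$. Hence $h\mapsto(h(v_0),h'(v_0))$ is a bijection from $\mathcal H$ to $\C^2$. Given $\delta\in\C\setminus\{0\}$, choose $h\in\mathcal H$ with $h(v_0)=0$ and $h'(v_0)=\delta$.

For small real $t$ define $c_t$ and $\xi(t)$, with $\xi(0)=\xi$, by
\[
(1+th(v))\prod_{i=1}^d(v+\xi_i)=c_t\prod_{i=1}^d(v+\xi_i(t)).
\]
Only the first three entries move. Their negatives are the simple roots of a cubic whose zero set is symmetric in $-\Gamma$, so they move analytically and $\xi(t)\in\Gamma^d$. Let $(v_t,w_t)$ solve \eqref{eq:saddle} for $(\xi(t),\eta)$. The quantity $c_t\Pi(\xi(t),\eta)$ is linear in the coefficients of the polynomial above, so it equals $(1+t\Lambda)\Pi(\xi,\eta)$ for some $\Lambda\in\C$. By stationarity, and because the contributions of $c_t$ cancel,
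\begin{equation}\label{eq:variation}
\frac{\mathrm d}{\mathrm dt}\Psi(\xi(t),\eta)=\Im\frac{\Lambda}{1+t\Lambda}-\Im\frac{h(v_t)}{1+th(v_t)}.
\end{equation}
This vanishes at $t=0$, and $h(v_0)=0$. Hence $\Lambda$ is real, and the first term of \eqref{eq:variation} is zero for all small $t$.

Differentiating $w_t=T_{\xi(t)}(v_t)$ and $v_t=T_\eta(w_t)$ at $t=0$ gives
\[
w_t-w_0=b_1\delta t+O(t^2),\qquad b_1=-\frac{(v_0+w_0)^2}{d\,\big(1-T_\xi'(v_0)T_\eta'(w_0)\big)}\ne0.
\]
Since $\eta$ is not constant, neither is $T_\eta$. So $T_\eta(w)-v_0\sim b_2(w-w_0)^r$ near $w_0$, for some $b_2\ne0$ and $r\ge1$. None of $b_1,b_2,r$ depends on $\delta$. Now \eqref{eq:variation} becomes
\[
\frac{\mathrm d}{\mathrm dt}\Psi(\xi(t),\eta)=-\Im\big(b_2b_1^r\delta^{r+1}\big)\,t^r+O(t^{r+1}).
\]
By the choice of $\delta$ we can give the leading coefficient either sign. Thus $|\Psi|$ can be increased, which is a contradiction.
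\end{proof}

\subsection{Zeros of Jacobi polynomials}
Let $n\ge1$ and $\alpha,\beta\ge0$ be integers, and put $d=2n+\alpha+\beta$. We use the coordinates $y\in(0,1)$, $s=y/(1-y)$ and $t=\frac12\log s$ interchangeably. In this subsection a prime denotes a derivative in $t$. Let
\[
W=d^2y(1-y)-\alpha^2(1-y)-\beta^2y=d^2(y-y_-)(y_+-y).
\]
Since $d>\alpha+\beta$, we have $0\le y_-<y_+\le1$. Put
\[
\Phi(y)=\int_0^y\frac{\sqrt{\max(W(r),0)}}{2r(1-r)}\dd r,
\]
so that $\Phi'=\sqrt W$ on $(y_-,y_+)$. The residues at $0$, $1$ and $\infty$ give $\Phi(1)=\frac\pi2(d-\alpha-\beta)=\pi n$. Let $y_1<\dots<y_n$ be the zeros of $P_n^{(\alpha,\beta)}(1-2y)$, and let $N(y)$ count those in $(0,y]$.

\begin{proposition}\label{prop:jacobi}
For all $y\in(0,1)$ we have $|\pi N(y)-\Phi(y)|\le j_0$.
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{eq:twoclaims}
\Phi(y_{k+1})-\Phi(y_k)\le\pi\quad(1\le k<n),\qquad\Phi(y_1)\le j_0.
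\end{equation}
These give $\Phi(y_k)\le(k-1)\pi+j_0$. The reflection $y\mapsto1-y$ exchanges $\alpha$ and $\beta$, and then gives $\Phi(y_k)\ge k\pi-j_0$. The proposition follows because $\Phi$ is non-decreasing.

The Jacobi equation says that $u=y^{\alpha/2}(1-y)^{\beta/2}P_n^{(\alpha,\beta)}(1-2y)$ satisfies
\begin{equation}\label{eq:ode}
u''+\big(W+2d\,y(1-y)\big)u=0.
\end{equation}
We also use the Liouville transformation. Suppose that $V_{\tau\tau}+\tilde W(\tau)V=0$, and that $\tau(t)$ satisfies $\tau'>0$ and $\tilde W(\tau)\tau'^2=W$. Then, with $a=(\tau')^{-1/2}$, the function $U=aV(\tau(t))$ satisfies
\begin{equation}\label{eq:liouville}
U''+(W-a''/a)U=0.
\end{equation}

\emph{Step 1: consecutive zeros.} On $(y_-,y_+)$ we have
\[
W=d^2\,\frac{\big((1-y_-)s-y_-\big)\big(y_+-(1-y_+)s\big)}{(1+s)^2}.
\]
Both factors in the numerator, and $(1+s)^{-2}$, are log-concave in $t$. Hence $a=W^{-1/4}$ has $a''\ge0$. Take $\tau=\Phi$ and $V=\sin(\tau-\tau_0)$ in \eqref{eq:liouville}. By Sturm's comparison theorem, $u$ has a zero in every compact subinterval of $(y_-,y_+)$ on which $\Phi$ increases by $\pi$. This is the first claim in \eqref{eq:twoclaims}.

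\emph{Step 2: a change of variable to Bessel's equation.} On $\C^+$ consider the Schwarz--Christoffel integrals
\[
\varphi(y)=\int_{y_-}^y\frac{\sqrt{W(r)}}{2r(1-r)}\dd r,\qquad B(X)=\int_{\alpha^2}^X\frac{\sqrt{r-\alpha^2}}{2r}\dd r,
\]
with square roots positive on $(y_-,y_+)$ and $(\alpha^2,\infty)$ respectively. As $y$ runs along $\R$, the point $\varphi(y)$ descends the line $\Re\zeta=-\pi\alpha/2$, ascends the negative imaginary axis, crosses $[0,\pi n]$, descends vertically from $\pi n$, and ascends the line $\Re\zeta=\pi n+\pi\beta/2$. If $\alpha=0$ the first two pieces are replaced by the vertical ray above $0$. If $\beta=0$ the last two are replaced by the vertical ray above $\pi n$. The boundary values of $B$ begin in the same way and then follow $[0,\infty)$. Thus $\varphi$ and $B$ map $\C^+$ conformally onto
\begin{align*}
\Omega_J&=\{-\pi\alpha/2<\Re\zeta<\pi n+\pi\beta/2\}\setminus\{0\le\Re\zeta\le\pi n,\ \Im\zeta\le0\},\\
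\Omega_B&=\{\Re\zeta>-\pi\alpha/2\}\setminus\{\Re\zeta\ge0,\ \Im\zeta\le0\},
\end{align*}
respectively. By reflection in $(0,\infty)$, the inverse $B^{-1}$ extends analytically to $\Omega_B\cup\{\Re\zeta>0\}$, with values outside $(-\infty,\alpha^2]$. This domain contains $\Omega_J$, so $X(y)=B^{-1}(\varphi(y))$ is analytic on $\C^+$. Its boundary values on $(-\infty,y_+)$ are real and increasing, with $X(0)=0$ and $X(y_-)=\alpha^2$.

With principal logarithms put
\[
E(y)=\log(X(y)-\alpha^2)-\log(y-y_-)-\log(y_+-y)-2\log d,
\]
so that $X=\alpha^2+We^E$. The function $\Im E$ is bounded and harmonic on $\C^+$. Apart from finitely many points, the boundary arguments of $X-\alpha^2$, $y-y_-$ and $y_+-y$ are $\pi,\pi,0$ for $y<y_-$, and $0,0,0$ for $y_-<y<y_+$. For $y>y_+$ the first lies in $[-\pi,\pi]$ and the other two are $0$ and $-\pi$. Therefore $0\le\Im E\le2\pi$, and $\Im E=0$ on $(-\infty,y_+)$. In particular $E$ and $X$ extend analytically across $(-\infty,y_+)$. In the variable $s$ the Nevanlinna representation reads
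\[
E=\text{const}+\int_\R\Big(\frac1{r-s}-\frac r{1+r^2}\Big)\vartheta(r)\dd r,\qquad0\le\vartheta\le2,
\]
where $\vartheta=0$ on $(-1,s_+)$ and $s_+=y_+/(1-y_+)\in(0,\infty]$.

On $(0,y_+)$ let $\tau=\frac12\log X$. Differentiating $B(X)=\varphi(y)$ gives $(e^{2\tau}-\alpha^2)\tau'^2=W$. Thus \eqref{eq:liouville} holds with
\[
a=e^{E/4},\qquad U=a\,J_\alpha(\sqrt X).
\]
Since $\partial_t=2s\partial_s$,
\[
\frac{a''}{a}\ge(\log a)''=\int_\R\frac{s(r+s)}{(r-s)^3}\vartheta(r)\dd r.
\]
On the support of $\vartheta$ the kernel is negative only for $-s<r\le-1$. So $a''\ge0$ when $s\le1$, and for $s>1$
\[
\frac{a''}{a}\ge-2\int_1^s\frac{s(s-r)}{(s+r)^3}\dd r=-2\Big[\frac{sr}{(s+r)^2}\Big]_{r=1}^{r=s}\ge-\frac12.
\]
The mean of $y_1,\dots,y_n$ is $(n+\alpha)/d$, so $y_1\le1-1/d$. Hence $2d\,y(1-y)\ge1$ for $\frac12\le y\le y_1$. Combining the two ranges,
\begin{equation}\label{eq:room}
\frac{a''}{a}+2d\,y(1-y)>0\qquad\text{for }0<y<\min(y_1,y_+).
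\end{equation}

\emph{Step 3: the first zero.} We claim that $\Phi(y_1)\le B(j_\alpha^2)$. If not, there is $y_*<\min(y_1,y_+)$ with $X(y_*)=j_\alpha^2$. Both $u$ and $U$ are positive on $(0,y_*)$, and there \eqref{eq:ode}, \eqref{eq:liouville} and \eqref{eq:room} give
\[
(uU'-u'U)'=uU\Big(\frac{a''}{a}+2d\,y(1-y)\Big)>0.
\]
Because $a$ and $X$ are analytic at $y=0$, the functions $u,U$ are bounded and $u',U'\to0$ as $t\to-\infty$. Hence $uU'-u'U>0$ at $y_*$. But at $y_*$ we have $U=0$, $U'\le0$ and $u>0$. This contradiction proves the claim.

\emph{Step 4: monotonicity in the order.} We have $B(j_\alpha^2)=b(\alpha)$, where
\[
b(\nu)=\sqrt{j_\nu^2-\nu^2}-\nu\arccos(\nu/j_\nu),\qquad b(0)=j_0.
\]
We use Watson's formula \cite[\S15.6]{Watson} in a standard way, see \cite{Elbert}. Since $K_0$ is decreasing and $j_\nu>\nu\ge0$,
\[
\frac{\mathrm dj_\nu}{\mathrm d\nu}=2j_\nu\int_0^\infty K_0(2j_\nu\sinh r)e^{-2\nu r}\dd r\le2j_\nu\int_0^\infty K_0(2j_\nu r)e^{-2\nu r}\dd r=\frac{j_\nu\arccos(\nu/j_\nu)}{\sqrt{j_\nu^2-\nu^2}}.
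\]
It follows that
\[
\frac{\mathrm db}{\mathrm d\nu}=\frac{\sqrt{j_\nu^2-\nu^2}}{j_\nu}\,\frac{\mathrm dj_\nu}{\mathrm d\nu}-\arccos(\nu/j_\nu)\le0.
\]
Thus $\Phi(y_1)\le b(\alpha)\le j_0$, which completes \eqref{eq:twoclaims}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perm}}\label{sec:twopoint}
Every finite subset of $\C^+$ lies in a closed disc in $\C^+$. By Lemma \ref{lem:extremal} we may assume that $\xi$ takes two values $\xi^1,\xi^2$ with multiplicities $m,d-m$, and that $\eta$ takes two values $\eta^1,\eta^2$ with multiplicities $n,d-n$. After relabelling, and exchanging $\xi$ and $\eta$ if necessary, $1\le n\le\min(m,d-m)$. Put $\alpha=d-m-n$ and $\beta=m-n$, so that $d=2n+\alpha+\beta$. We now let the four values range over $\C^+$, and set
\[
c_{kl}=\xi^k+\eta^l,\qquad\chi=\frac{c_{11}c_{22}}{c_{12}c_{21}}.
\]
The map $\zeta\mapsto(\xi^1+\zeta)/(\xi^2+\zeta)$ sends $\C^+$ onto a disc or a point, and its image does not contain $0$. Since $\chi$ is a ratio of two of its values, $\chi\notin(-\infty,0]$.

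Sorting permutations by the number of factors $c_{11}$ gives
\begin{equation}\label{eq:Q}
\Pi=c_{21}^n\,c_{12}^m\,c_{22}^\alpha\,Q(\chi),\qquad Q(\chi)=\binom dn^{-1}\sum_{k=0}^n\binom mk\binom{d-m}{n-k}\chi^k.
\end{equation}
Here $Q(1)=1$, and $(1-y)^nQ(-s)$ is a constant multiple of $P_n^{(\alpha,\beta)}(1-2y)$ by \cite[(4.3.2)]{Szego}.

To compute $\cL$, put
\[
\varpi_{ij}=\frac{(\xi_i+\eta_j)(v+w)}{d\,(\xi_i+v)(\eta_j+w)}.
\]
By \eqref{eq:saddle} all row and column sums of this matrix equal $1$. Also $\sum_j\varpi_{ij}/(\xi_i+\eta_j)=1/(\xi_i+v)$, and symmetrically for sums over $i$. So the differential of $d\,\cL$ is $\sum_{i,j}\varpi_{ij}\dd\log(\xi_i+\eta_j)$. The sums of $\varpi_{ij}$ over the blocks $11,12,21,22$ have the form $Z$, $m-Z$, $n-Z$, $\alpha+Z$. Hence that differential equals
\begin{equation}\label{eq:dL}
\mathrm d\log\big(c_{21}^nc_{12}^mc_{22}^\alpha\big)+Z\dd\log\chi.
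\end{equation}
The product form of $\varpi_{ij}$ gives $Z(\alpha+Z)=\chi(m-Z)(n-Z)$, which can be written as
\[
\big(2(1-\chi)Z+\alpha+(m+n)\chi\big)^2=H(\chi):=\alpha^2+(d^2-\alpha^2-\beta^2)\chi+\beta^2\chi^2.
\]
We have $H(-s)=-(1+s)^2W$, so the zeros of $H$ lie in $(-\infty,0]$. The expression being squared equals $d$ when $\chi=1$. By continuity on $(\C^+)^4$ it is the branch of $\sqrt H$ which is positive on $(0,\infty)$. Thus
\[
Z=Z(\chi)=\frac{\sqrt{H(\chi)}-\alpha-(m+n)\chi}{2(1-\chi)},
\]
which is analytic on $\C\setminus(-\infty,0]$. Since $\Psi=0$ when $\xi^1=\xi^2$, equations \eqref{eq:Q} and \eqref{eq:dL} give
\begin{equation}\label{eq:Psichi}
\Psi=\Im\Big(\log Q(\chi)-\int_1^\chi Z(\zeta)\frac{\mathrm d\zeta}{\zeta}\Big),\qquad\log Q(1)=0.
\end{equation}

Now $Z=O(|\chi|^{1/2})$ at $0$ and $Z=n+O(|\chi|^{-1/2})$ at infinity. So the right side of \eqref{eq:Psichi} is a bounded harmonic function of $\chi\in\C^+$. It vanishes on $(0,\infty)$. We have $\Im Z(-s+i0)=\frac12\sqrt{\max(W,0)}$ and $\mathrm ds/s=2\dd t$, so its boundary value at $-s$ is $\pi N(y)-\Phi(y)$ away from the zeros of $Q$. By Proposition \ref{prop:jacobi} and the maximum principle, its modulus is at most $j_0$. Complex conjugation handles $\Im\chi<0$. \qed

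\subsection{Proofs of Theorems \ref{thm:conv}, \ref{thm:derivative} and \ref{thm:appell}}
We prove the inequalities first and their optimality afterwards. For probability measures $\mu,\nu$ on $\R$, letting $z$ tend to a real point which is an atom of neither shows that
\begin{equation}\label{eq:inversion}
\Delta(\mu,\nu)\le\frac1\pi\sup_{z\in\C^+}\Big|\int\arg(z-x)\dd(\mu-\nu)(x)\Big|.
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:conv}]
Let $x_i$ and $y_j$ be the roots of $p$ and $q$. For $z\in\C^+$ take $\xi_i=z/2-x_i$ and $\eta_j=z/2-y_j$, and write $\Psi_{p,q}(z)=\Psi(\xi,\eta)$. Then $\Pi=(p\boxplus_dq)(z)$, and \eqref{eq:potential} gives
\begin{equation}\label{eq:Psipq}
\Psi_{p,q}(z)=d\int\arg(z-x)\dd\big(\mu_{p\boxplus_dq}-\mu_p\boxplus\mu_q\big)(x)
\end{equation}
up to an additive constant. The constant is $0$, because both sides tend to $0$ as $z\to i\infty$; for the left side use dilation invariance. Theorem \ref{thm:perm} and \eqref{eq:inversion} give the additive inequality.

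For the multiplicative one, lower semicontinuity lets us assume that all $y_j>0$ and $\sum_ix_i\ne0$. Take $\xi_i=-x_i+i\eps$ and $\eta_j=z/y_j-i\eps$ with $\eps>0$ small. Then $\Pi=(p\boxtimes_dq)(z)/\prod_jy_j$, and $\cL$ and $\Psi$ do not depend on $\eps$. After absorbing $\pm i\eps$ into $v$ and $w$, equation \eqref{eq:saddle} and the $z$-derivative $\tilde G$ of $\cL$ are
\[
G_{\mu_p}(v)=\frac1{v+w}=\frac1d\sum_j\frac{y_j}{z+wy_j},\qquad\tilde G(z)=\frac1d\sum_j\frac1{z+wy_j}.
\]
With $\psi_\mu(\zeta)=\int\frac{\zeta x}{1-\zeta x}\dd\mu(x)$, these give
\[
\psi:=z\tilde G(z)-1=\psi_{\mu_q}(-w/z)=-\frac w{v+w}=\psi_{\mu_p}(1/v).
\]
As $z\to i\infty$ we have $v\to\infty$ by Lemma \ref{lem:fixed}, and $w=F_{\mu_p}(v)-v$ stays bounded. So the local inverses at $0$ may be used, and multiplicativity of the $S$-transform yields
\[
\psi_{\mu_p\boxtimes\mu_q}^{-1}(\psi)=\frac{1+\psi}{\psi}\,\psi_{\mu_p}^{-1}(\psi)\,\psi_{\mu_q}^{-1}(\psi)=\Big(-\frac vw\Big)\frac1v\Big(-\frac wz\Big)=\frac1z.
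\]
Hence $\tilde G=G_{\mu_p\boxtimes\mu_q}$ for large imaginary $z$, and so on all of $\C^+$. Also $\Psi\to0$ as $z\to i\infty$, since after dividing by $|z|$ and shifting, $(\xi,\eta)$ converges to a point of $(\C^+)^{2d}$ with constant $\xi$. Thus \eqref{eq:Psipq} holds with $\boxtimes$ in place of $\boxplus$, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:padded}
Let $p,q$ be monic and real rooted, of degrees $d\le N$. Then
\[
\Delta\big(\mu_{p\boxplus_dq_{[d]}},\ \mu_p\boxplus[\mu_q]_{d/N}\big)\le\cc/d.
\]
\end{lemma}

\begin{proof}
Put $p_L(x)=p(x)(x-L)^{N-d}$ and let $L\to+\infty$. By Theorem \ref{thm:conv}, the distribution functions of $N\mu_{p_L\boxplus_Nq}$ and $N(\mu_{p_L}\boxplus\mu_q)$ differ by at most $\cc$. Both measures are supported in a half-line $[x_0,\infty)$ which does not depend on $L$. It therefore suffices to show that they converge vaguely to $d$ times the two measures in the statement.

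Write $q=\hat q(D)x^N$, so that $q_{[d]}=\hat q(D)x^d$. Then
\[
(-L)^{d-N}\,p_L\boxplus_Nq=\hat q(D)\big[(-L)^{d-N}p_L\big]\to\hat q(D)p=p\boxplus_dq_{[d]},
\]
and Hurwitz's theorem gives the first limit.

For the second, take $a,b,P$ as in the compression theorem, where $P$ has trace $d/N$, $a$ has law $\mu_p$ in the corner, and $b$ has law $\mu_q$. Then $a+L(1-P)+b$ has law $\mu_{p_L}\boxplus\mu_q$. By the Schur complement formula, its resolvent at $z\in\C^+$ converges in norm to the resolvent of $a+PbP$ in the corner. The law of $a+PbP$ there is $\mu_p\boxplus[\mu_q]_{d/N}$.
\end{proof}

The case $p=x^d$ of Lemma \ref{lem:padded} is the inequality in Theorem \ref{thm:derivative}, with the degrees renamed.

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:appell}]
Apply Lemma \ref{lem:padded} with $q=A_{N,f}$, so that $p\boxplus_dq_{[d]}=f(D)p$ for all $N\ge d$. By weak continuity of $\boxplus$, it remains to show that $[\mu_q]_{d/N}\to\mu_{f,d}$ as $N\to\infty$.

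Let $g_N(s)=(s/N)^Nq(N/s)$ and $\eps_N(s)=sg_N'(s)/(Ng_N(s))$. Direct calculation gives $NG_{\mu_q}(N/s)=s(1-\eps_N(s))$, and therefore
\[
R_{\mu_q}\Big(\frac{s(1-\eps_N(s))}{N}\Big)=-\frac{g_N'(s)}{g_N(s)}\cdot\frac1{1-\eps_N(s)}.
\]
On a fixed disc about $0$ we have $g_N\to f$ and $\eps_N\to0$ uniformly. So $R_{\mu_q}(ds/N)\to-f'(ds)/f(ds)$ coefficientwise. All moments of $[\mu_q]_{d/N}$ thus converge to those of the compactly supported law $\mu_{f,d}$, which proves \eqref{eq:appell}. For the special cases take $p=x^d$, and for $\hat A_d$ replace $f(z)$ by $f(z/d)^d$.
\end{proof}

\begin{proof}[Proof of optimality]
We use the Mehler--Heine asymptotics for extreme zeros \cite[\S8.1]{Szego}.

For $f(z)=1-z$, the polynomial $\hat A_d(x)$ is a multiple of the Laguerre polynomial $L_d^{(0)}(dx)$, so its smallest root is asymptotic to $j_0^2/(4d^2)$. The law $\mu_f$ has density $\sqrt{x(4-x)}/(2\pi x)$ on $(0,4)$, so $\mu_f([0,x])\sim2\sqrt x/\pi$ as $x\to0$. Its mass to the left of the smallest root is therefore asymptotic to $\cc/d$.

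Next let $p=(x^2-1)^n$ and $d=2n$. Let $\cos\theta_n$ be the largest zero of the Legendre polynomial $P_n$, so that $n\theta_n\to j_0$. By Rodrigues' formula $p_{[n]}$ is a multiple of $P_n$, while $[\mu_p]_{1/2}$ is the arcsine law on $[-1,1]$. Its mass beyond $\cos\theta_n$ is $\theta_n/\pi\sim\cc/n$, which settles Theorem \ref{thm:derivative}.

With $q=x^n(x-1)^n$ we have $p\boxtimes_dq=x^np_{[n]}$ and $\mu_p\boxtimes\mu_q=\frac12\delta_0+\frac12[\mu_p]_{1/2}$. This settles the multiplicative case. Finally, \eqref{eq:Q} gives $(p\boxplus_dp)(z)=z^dQ(1-4/z^2)$ with $\alpha=\beta=0$, whose largest root is $2\cos(\theta_n/2)$. The law $\mu_p\boxplus\mu_p$ is the arcsine law on $[-2,2]$, and its mass beyond that root is $\theta_n/(2\pi)\sim\cc/d$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:appell} and \ref{cor:domain}}
By Theorem \ref{thm:appell}, $\mu_{A_{d,f_d}}\to\mu$ if and only if $\mu_{f_d,d}\to\mu$. Corollary \ref{cor:appell} is then the convergence criterion for $\boxplus$-ID laws recalled in Section \ref{sec:intro}.

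For Corollary \ref{cor:domain} put $\nu_d=\cD_{\ell/d}\mu_{p_d}$, $k=\lfloor d/\ell\rfloor$ and $t=k\ell/d$, so that $k\to\infty$ and $t\to1$. By Theorem \ref{thm:derivative}, the root distributions converge to $\mu$ if and only if $\nu_d^{\boxplus d/\ell}=\cD_{1/t}[\nu_d^{\boxplus k}]_t$ does. Since $\Delta([\nu]_t,\nu)\le1-t$, this is equivalent to $\nu_d^{\boxplus k}\to\mu$. Now apply \eqref{eq:BP}. \qed

\subsection{Proof of Theorem \ref{thm:many}}
We merge the summands two at a time, always working on a pair which has little influence at the given point $z$. For compactly supported $\nu$ and $\omega\in\C^+$ we measure influence by
\[
\kappa_\nu(\omega)=1-\frac{\Im\omega}{\Im F_\nu(\omega)}=1-\frac{|G_\nu(\omega)|^2}{\int|\omega-x|^{-2}\dd\nu(x)}\in[0,1).
\]
It has three properties.
\begin{enumerate}
\item[(a)] In \eqref{eq:sub} we have $\sum_i\kappa_{\nu_i}(\omega_i(z))\le1$. This follows by taking imaginary parts.
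\item[(b)] For $t\in[0,1]$ we have $\kappa_{(1-t)\nu+t\nu'}\ge\min(\kappa_\nu,\kappa_{\nu'})$, by convexity of $|\cdot|^2$.
\item[(c)] The function $y\mapsto\kappa_\nu(\omega+iy)$ is non-increasing for $y\ge0$ and tends to $0$. Indeed, the Nevanlinna representation gives $\Im F_\nu(\omega)/\Im\omega=1+\int|\omega-x|^{-2}\dd\varsigma(x)$ for a finite measure $\varsigma$.
\end{enumerate}
For monic real rooted $p,q$ of degree $d$ put
\[
\nu_{p,q,t}=(1-t)\,\mu_p\boxplus\mu_q+t\,\mu_{p\boxplus_dq}.
\]

\begin{lemma}\label{lem:local}
There is an absolute constant $C_1$ such that $|\Psi_{p,q}(\omega)|\le C_1\,\kappa_{\nu_{p,q,t}}(\omega)^2$ for all $\omega\in\C^+$ and $t\in[0,1]$.
\end{lemma}

\begin{proof}
Write $\kappa_t=\kappa_{\nu_{p,q,t}}$. All implied constants are absolute. We first show that there is an absolute $\eps_0>0$ such that
\begin{equation}\label{eq:small}
\kappa_0(\omega)\le\eps_0\quad\Longrightarrow\quad|\Psi_{p,q}(\omega)|=O(\kappa_0(\omega)^2)\quad\text{and}\quad\kappa_1(\omega)\ge\kappa_0(\omega)/16.
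\end{equation}
Let $\omega_1,\omega_2$ be the subordination points of $\mu_p\boxplus\mu_q$ at $\omega$, and let $F=\omega_1+\omega_2-\omega$. Put
\[
u_i=\frac F{\omega_1-x_i}-1,\qquad\tilde u_j=\frac F{\omega_2-y_j}-1.
\]
Both vectors have sum $0$. With the norm $\|u\|^2=\frac1d\sum_i|u_i|^2$, let $\rho=\|u\|^2$ and $\tilde\rho=\|\tilde u\|^2$. Then $1+\rho=\Im F/\Im\omega_1$ and $1+\tilde\rho=\Im F/\Im\omega_2$, so
\begin{equation}\label{eq:kappa0}
\kappa_0(\omega)=\frac\rho{1+\rho}+\frac{\tilde\rho}{1+\tilde\rho}.
\end{equation}
If $\rho\tilde\rho=0$, then $p$ or $q$ has only one distinct root and \eqref{eq:small} is trivial, so assume $\rho\tilde\rho>0$. From the identity
\begin{equation}\label{eq:entries}
\omega-x_i-y_j=\frac{F\,(1-u_i\tilde u_j)}{(1+u_i)(1+\tilde u_j)}
\end{equation}
we obtain, at $\xi_i=\omega/2-x_i$ and $\eta_j=\omega/2-y_j$,
\[
\Pi\,e^{-d\cL}=S:=1+\sum_{m=2}^d(-1)^m\binom dm^{-1}e_m(u)e_m(\tilde u).
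\]

We bound these centered symmetric polynomials by Cauchy's estimate, as is done for example in \cite{HNW}. Use $|1+\zeta|\le\exp(\Re\zeta+|\zeta|^2/2)$ on the product $\prod_l(1+\zeta u_l)$, with and without its $i$-th factor, on the circle $|\zeta|^2=m/(d\rho)$. This gives
\[
|e_m(u)|\le\Big(\frac{ed\rho}m\Big)^{m/2},\qquad|\partial_{u_i}e_m(u)|\le e^{\sqrt m+m/2}\Big(\frac{d\rho}m\Big)^{(m-1)/2}.
\]
Since $\binom dm\ge(d/m)^m$, for small $\eps_0$ we get
\begin{equation}\label{eq:Sbounds}
S=1+O(\rho\tilde\rho),\qquad\partial_{u_i}S=O\big(\tilde\rho\sqrt{\rho/d}\big).
\end{equation}
As $|\Psi_{p,q}|\le j_0<\pi$, the number $\Psi_{p,q}(\omega)$ is the principal argument of $S$. This proves the first conclusion in \eqref{eq:small}.

For the second, let $g_i=\partial_{\xi_i}\log\Pi$. The mean of the $g_i$ is $G:=G_{\mu_{p\boxplus_dq}}(\omega)$. The polynomial $\Pi$ is affine in $\xi_i$, and by shift invariance it has no zero with $\Im\xi_i>-\Im\omega/2$. If $g_i\ne0$, its zero is at $\xi_i-1/g_i$, so $\Im(1/g_i)\ge\Im\omega$. In all cases $-\Im g_i\ge|g_i|^2\Im\omega$, and therefore
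\begin{equation}\label{eq:kappa1}
\kappa_1(\omega)=1-\frac{|G|^2\,\Im\omega}{-\Im G}\ge1-\frac{|G|^2}{\|g\|^2}=\frac{\|Fg-FG\|^2}{\|Fg\|^2}.
\end{equation}
Differentiating $\Pi$ in $\xi_i$ replaces row $i$ of the matrix \eqref{eq:entries} by a row of ones. This amounts to setting $u_i=-1$ in the numerator and multiplying the row by $(1+u_i)/F$. Since $S$ is affine in $u_i$,
\[
Fg_i=1+u_i-(1+u_i)^2\,\frac{\partial_{u_i}S}{S}.
\]
We have $\|(1+u)^2\|\le\sqrt d\,(1+\rho)$, so \eqref{eq:Sbounds} gives $\|Fg-1-u\|=O(\tilde\rho\sqrt\rho)$. For small $\eps_0$ it follows that $\|Fg-FG\|\ge\sqrt\rho/2$ and $\|Fg\|^2\le2$. By \eqref{eq:kappa1}, $\kappa_1\ge\rho/8$, and symmetrically $\kappa_1\ge\tilde\rho/8$. Together with \eqref{eq:kappa0} this completes \eqref{eq:small}.

If $\kappa_0(\omega)>\eps_0$, choose $y>0$ with $\kappa_0(\omega+iy)=\eps_0$. By (c) and \eqref{eq:small}, $\kappa_1(\omega)\ge\kappa_1(\omega+iy)\ge\eps_0/16$. So (b) gives $\kappa_t\ge\min(\kappa_0,\eps_0)/16$ on all of $\C^+$. On the other hand $|\Psi_{p,q}|=O(\min(\kappa_0,\eps_0)^2)$, by \eqref{eq:small} and Theorem \ref{thm:perm}.
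\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix $z\in\C^+$. A \emph{state} consists of a partition of $\{1,\dots,k\}$, a collection of disjoint pairs of its blocks, and a number $t\in[0,1]$ for each pair. Identify each block with the $\boxplus_d$-convolution of its polynomials. The measure $\nu$ of the state is the free convolution of the $\nu_{r,r',t}$ over the pairs and of the $\mu_r$ over the unpaired blocks. Put
\[
\theta=d\int\arg(z-x)\dd\big(\nu-\mu_{p_1\boxplus_d\cdots\boxplus_dp_k}\big)(x),\qquad\tau=\#\{\text{blocks}\}-1-\sum t.
\]
Then $\tau\ge0$, and $\tau=0$ implies $\theta=0$. The states form a finite union of cubes, so the continuous function
\[
\Theta=|\theta|-\frac{10\,C_1\tau}{1+\tau}
\]
attains its maximum. Suppose that the maximum is positive. Then $\tau>0$ at a maximizing state.

In that state, merge each pair with $t=1$ into one block. Then pair off unpaired blocks, with $t=0$, until at most one is left. Neither $\nu$ nor $\tau$ changes. There are now $K\ge1$ pairs, all with $t<1$, and $\tau\le2K$. By (a), some pair $(r,r')$ has $\kappa_{\nu_{r,r',t}}(\omega)\le1/K$ at its subordination point $\omega$. By \eqref{eq:potential}, stationarity and \eqref{eq:Psipq}, the derivative of $\theta$ in the parameter $t$ of this pair is $\Psi_{r,r'}(\omega)$. By Lemma \ref{lem:local} its modulus is at most $C_1/K^2\le9C_1/(1+\tau)^2$. Increasing $t$ therefore increases $\Theta$ at rate at least $C_1/(1+\tau)^2$, which is a contradiction.

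Hence $|\theta|\le10C_1$ for every state and every $z$. Apply this to the state with $k$ unpaired blocks and use \eqref{eq:inversion}. The theorem follows with $C=10C_1/\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} O. Arizmendi, A. Campbell and K. Fujie, \emph{Critical points of random polynomials and finite free cumulants}, preprint (2025).

\bibitem{AF} O. Arizmendi and K. Fujie, \emph{An analytic approach to the finite $R$-transform}, arXiv:2605.02093.

\bibitem{AFPU} O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, \emph{$S$-transform in finite free probability}, arXiv:2408.09337.

\bibitem{AGP} O. Arizmendi, J. Garza-Vargas and D. Perales, \emph{Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{AJ} O. Arizmendi and S. G. G. Johnston, \emph{Free probability via entropic optimal transport}, arXiv:2309.12196.

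\bibitem{AP} O. Arizmendi and D. Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A 155 (2018).

\bibitem{APBE} O. Arizmendi and D. Perales, \emph{A Berry--Esseen type theorem for finite free convolution}, arXiv:2310.15485.

\bibitem{BNT} O. E. Barndorff-Nielsen and S. Thorbj{\o}rnsen, \emph{Self-decomposability and L\'evy processes in free probability}, Bernoulli 8 (2002).

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. 101 (2007).

\bibitem{BP} H. Bercovici and V. Pata, \emph{Stable laws and domains of attraction in free probability theory}, with an appendix by P. Biane, Ann. of Math. 149 (1999).

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993).

\bibitem{Biane} P. Biane, \emph{Processes with free increments}, Math. Z. 227 (1998).

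\bibitem{Campbell} A. Campbell, \emph{Free infinite divisibility, fractional convolution powers, and Appell polynomials}, arXiv:2412.20488.

\bibitem{CJ} A. Campbell and J. Jalowy, \emph{P\'olya--Schur problems and free probability}, arXiv:2605.31356.

\bibitem{CG} G. P. Chistyakov and F. G\"otze, \emph{Limit theorems in free probability theory. I}, Ann. Probab. 36 (2008).

\bibitem{Elbert} \'A. Elbert, \emph{Some recent results on the zeros of Bessel functions and orthogonal polynomials}, J. Comput. Appl. Math. 133 (2001).

\bibitem{Fujie} K. Fujie, \emph{Regularity and convergence properties of finite free convolutions}, arXiv:2505.15575.

\bibitem{HNW} Y. Han and J. Niles-Weed, \emph{Approximate independence of permutation mixtures}, preprint (2024).

\bibitem{HK} J. Hoskins and Z. Kabluchko, \emph{Dynamics of zeroes under repeated differentiation}, Exp. Math. 32 (2023).

\bibitem{HS} J. Hoskins and S. Steinerberger, \emph{A semicircle law for derivatives of random polynomials}, Int. Math. Res. Not. (2022).

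\bibitem{JKM} J. Jalowy, Z. Kabluchko and A. Marynych, \emph{Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation}, preprint (2025).

\bibitem{KSY} D. Kunisky, D. A. Spielman and X. Yu, \emph{Inequalities for rank-two permanents and finite free convolutions}, arXiv:2608.28520.

\bibitem{Marcus} A. W. Marcus, \emph{Polynomial convolutions and (finite) free probability}, arXiv:2108.07054.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields 182 (2022).

\bibitem{NS} A. Nica and R. Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. 118 (1996).

\bibitem{Steinerberger} S. Steinerberger, \emph{Free convolution powers via roots of polynomials}, Exp. Math. 32 (2023).

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

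\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
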